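\documentclass[aps,pre,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\bs}{\bm\sigma}
\newcommand{\Lg}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Antifield Ordering and Absorption Times of the \texorpdfstring{$\delta$}{delta}-Ising Model in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $\delta$-Ising model, a spin flips when the energy cost is at most a fixed threshold, and the dynamics depends only on the numbers $n_+$ and $n_-$ of open flip channels for the two orientations. For one sector of the periodic chain, the probability of ordering against the field is known to decay exponentially with the number of spins. We determine exactly when this volume law holds, in every dimension $d$ and among all sectors $n_+<n_-\leq2d$. On a periodic hypercubic lattice of side $L$, the probability is $\exp[-\Theta(L^d)]$ if and only if $n_+\leq d$ or $n_-=2d$. In the other sectors, which first appear in three dimensions, it is at least $\exp[-O(L^{d-1})]$. It nevertheless never exceeds $2^{-\lfloor L/2\rfloor}$, because an adverse boundary restores spin-inversion symmetry inside thin slabs. The same mechanism gives a volume law in all such sectors of random regular graphs. We also determine the order of the mean absorption time for $d\geq2$, $n_+\leq d+1$, and $n_-=2d$. A preparation with frozen up spins and $m$ down spins of maximal depth $R$ is absorbed in a time of order $R+\ln m$, and opening the bulk channel removes the term $R$. This proves the Mpemba-like reversal previously observed in simulations of the square lattice and extends it to all higher dimensions.
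\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A kinetic Ising model with absorbing states can order against an applied field. Cao, Jiang, and Zhang recently studied this possibility in the $\delta$-Ising model, where a hard energy threshold decides which flips are allowed~\cite{CJZ}. They showed that the field is screened when the two spin orientations have equally many open channels. On a periodic chain of length $L$, they found that closing one channel reduces the probability of the antifield state from $1/2$ to asymptotically $(2/\pi)^L$. They also found a Mpemba-like reversal, in which many thin domains vanish before one thick domain. Their exact solutions rely on the geometry of the chain. On the square lattice, they proved a lower bound on the absorption time and observed the reversal numerically, leaving a theory of absorption times in two and three dimensions as an open problem.

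Related models suggest what to expect beyond the chain. In the biased linear voter model, the number of favored spins performs a biased random walk, so the other opinion wins with exponentially small probability~\cite{BramsonGriffeath,Mukhopadhyay}. This reduction fails for threshold rules. The symmetric threshold voter model can fixate~\cite{DurrettSteif} or support coexistence~\cite{CoxDurrett,Liggett1994}, and threshold contact processes survive in high dimensions even with small birth rates~\cite{MountfordSchonmann}. A kinetic bias therefore need not remove the disfavored spins quickly. Moreover, in many sectors of the $\delta$-Ising model no bounded cluster of favored spins is stable, so the outcome cannot be read off from local patterns in the initial state.

We obtain three results, all by exact arguments. (i)~In every biased sector, field screening survives on suitable subsets of the graph. This yields upper bounds on the antifield probability on any regular graph. They are exponentially small in $L$ on all hypercubic lattices, and exponentially small in the number of sites on random regular graphs. (ii)~On hypercubic lattices of any dimension, we identify all sectors in which the probability is exponentially small in the volume. The behavior of the chain extends to every biased sector of the square lattice, but it fails in exactly one sector of the cubic lattice. (iii)~For a family of sectors containing those used for the two-dimensional Mpemba-like reversal in Ref.~\cite{CJZ}, we find upper and lower bounds on mean absorption times that agree up to constant factors in every dimension $d\geq2$.

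\section{Model and Coupling Framework}\label{sec:model}

\subsection{Kinetic sectors and basin weights}

Let $G$ be a finite connected $z$-regular graph with $N$ sites. Flipping a spin $\sigma$ with $k$ aligned neighbors costs $\Delta H=2(2k-z)+2h\sigma$, in units of the coupling. The flip is accepted when $\Delta H\leq E_0$. The accepted values of $k$ are those with $k<n_\sigma$, and the pair $(n_+,n_-)$ labels the kinetic sector~\cite{CJZ}. Equivalently, a spin $\sigma$ can flip when it has at least
\begin{equation}
\theta_\sigma=z-n_\sigma+1
\end{equation}
opposite neighbors. On the periodic lattice $\mathbb Z_L^d$ with $L\geq3$, we have $z=2d$ and $N=L^d$, and we write $Q^{(d)}(n_+,n_-)$ for the sweep operator.

We take $h>0$, so that $n_+\leq n_-$ and the all-down state $\bs_-$ is the antifield state. It is absorbing precisely when $n_-\leq z$. We call a sector \emph{biased} if
\begin{equation}
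0\leq n_+<n_-\leq z,
\label{eq:biased}
\end{equation}
and write $j=n_--n_+=\theta_+-\theta_-$ for its channel imbalance. The antifield basin weight $b_G$ is the probability of eventually reaching $\bs_-$ from independent unbiased spins. On $\mathbb Z_L^d$ we denote it by $b_L$. Since the initial state may itself be $\bs_-$, we always have $b_G\geq2^{-N}$.

Below, $c$ and $C$ are positive constants that depend only on $z$ and may change from line to line. The notation $f\asymp g$ means $cg\leq f\leq Cg$.

\subsection{Poisson clocks and frozen sets}\label{sec:clocks}

We use a graphical construction~\cite{Liggett1985} with two independent unit-rate Poisson clocks per site. When its up clock rings, a site is set to $+1$ if it has at least $\theta_-$ up neighbors. When its down clock rings, it is set to $-1$ if it has at least $\theta_+$ down neighbors. Every allowed flip then has rate one, as it does when update attempts are made at total rate $N$. Absorption probabilities therefore equal those of the discrete dynamics, and mean absorption times equal mean numbers of attempts divided by $N$. We denote the generator by $\Lg$.

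A set of spins of sign $\sigma$ is \emph{frozen} if each of its sites has at least $n_\sigma$ neighbors in the set. None of these spins can be the first to flip, so the set keeps its sign forever~\cite{CJZ}. A set is \emph{$r$-contagious} if repeatedly adding sites with at least $r$ neighbors in the set eventually exhausts the graph, as in bootstrap percolation~\cite{Chalupa}.

\section{Antifield Ordering under Individual Sector Operators}\label{sec:basin}

\subsection{Field screening on subsets}\label{sec:screening}

Call a nonempty set $W$ \emph{screened} if each of its sites has at most $j$ neighbors outside $W$. To see the reason for the name, suppose that each site has exactly $j$ such neighbors and that all of them are held down. An up spin in $W$ then needs $\theta_+-j=\theta_-$ down neighbors within $W$ to flip. The adverse boundary cancels the bias, and the dynamics inside $W$ is symmetric under spin inversion. Thus $W$ avoids the all-down state with probability at least $1/2$, even in the least favorable surroundings.

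Appendix~\ref{app:screen} turns this observation into two bounds, valid in every biased sector of every regular graph. If $G$ contains $p$ disjoint screened sets, then
\begin{equation}
b_G\leq2^{-p}.
\label{eq:packing}
\end{equation}
If the smallest $(j+1)$-contagious set has $s_G$ sites, then
\begin{equation}
b_G\leq\exp\left(-\frac{s_G^2}{2N}\right).
\label{eq:contagious}
\end{equation}

On $\mathbb Z_L^d$, restricting each of $\min(j,d)$ coordinates to two consecutive values gives a screened set. Equation~\eqref{eq:packing} therefore yields
\begin{equation}
b_L\leq2^{-\lfloor L/2\rfloor^{\min(j,d)}}.
\label{eq:slabs}
\end{equation}
An imbalance of a single channel thus suppresses antifield ordering at least exponentially in $L$, in every dimension.

Equation~\eqref{eq:contagious} is useful when contagious sets occupy a finite fraction of the graph. This is a known feature of random regular graphs~\cite{CojaOghlan,Guggiola}, and Appendix~\ref{app:screen} includes the short argument. For fixed $z\geq3$, a uniformly chosen $z$-regular graph consequently satisfies $-\ln b_G\asymp N$ in all biased sectors, with probability tending to one as $N\to\infty$.

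\subsection{Frozen frames}\label{sec:frames}

A lower bound comes from sets that force the antifield outcome. Suppose that a $\theta_+$-contagious set $\Gamma$ is frozen when all its spins are down. If it starts down, every later configuration has an allowed path to $\bs_-$. The state space is finite, so absorption in $\bs_-$ is then certain, and
\begin{equation}
b_G\geq2^{-|\Gamma|}.
\label{eq:frame}
\end{equation}

On $\mathbb Z_L^d$, consider a sector with $d<n_+<n_-<2d$, and set
\begin{equation}
\alpha=\max(n_--d,\;2d-n_+)\leq d-1.
\end{equation}
Let $\Gamma$ be the frame of sites with at least $d-\alpha$ coordinates in $\{0,1\}$. Each of them has at least $d+\alpha\geq n_-$ neighbors in $\Gamma$. A site outside $\Gamma$ has at least $\alpha+1\geq\theta_+$ coordinates in $\{2,\ldots,L-1\}$, and lowering any one of them by one gives a neighbor with a smaller coordinate sum. Induction on this sum shows that $\Gamma$ is $\theta_+$-contagious. Counting its sites and using Eq.~\eqref{eq:slabs}, we obtain
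\begin{equation}
\lfloor L/2\rfloor^{j}\leq-\log_2b_L\leq\binom d\alpha2^{d-\alpha}L^\alpha .
\label{eq:subvolume}
\end{equation}

On other graphs, the frame can have bounded size. Join two of the integers $1,\ldots,n$, with $n\geq6$, whenever they differ by at most three. Twelve bonds are missing for all degrees to equal six, and we attach them to the twelve vertices of an icosahedron, one to each. In sector $(4,5)$ of this 6-regular graph, a down icosahedron is frozen and allows the sites $1,2,\ldots,n$ to flip down in turn. Hence $b_G\geq2^{-12}$ for every $n$. The suppression of antifield ordering thus requires some condition on the graph, such as those in Eqs.~\eqref{eq:packing} and \eqref{eq:contagious}.

\subsection{Sectors with a volume law}\label{sec:volume}

We can now state the main result. For every $d\geq1$ and every biased sector, as $L\to\infty$,
\begin{equation}
-\ln b_L\asymp L^d
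\quad\Longleftrightarrow\quad
n_+\leq d\ \text{ or }\ n_-=2d.
\label{eq:main}
\end{equation}
Equation~\eqref{eq:subvolume} proves that the condition is necessary. Since $b_L\geq2^{-N}$, sufficiency amounts to showing $b_L\leq e^{-cN}$.

For $n_+\leq d$, an up cube of side two is frozen, so
\begin{equation}
b_L\leq\bigl(1-2^{-2^d}\bigr)^{\lfloor L/2\rfloor^d}.
\end{equation}
These cubes generalize the permanent up pairs of Ref.~\cite{CJZ}, and they cover all biased sectors of the chain.

For $n_-=2d$ and $n_+>d$, every small up cluster has a flippable corner, and the volume law has a dynamical origin. On the square lattice the only such sector is $(3,4)$, which is treated in Appendix~\ref{app:drift} with a Lyapunov function. Appendix~\ref{app:contact} treats all sectors with $n_-=2d$ for $d\geq3$. There we show that up spins survive for a time $e^{cN}$, whereas a frozen up slab forms within a time $e^{o(N)}$, both with exponentially small failure probability.

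Equation~\eqref{eq:main} leaves $\binom{d-1}{2}$ biased sectors without a volume law. The first is $Q^{(3)}(4,5)$, for which
\begin{equation}
2^{-6L^2}\leq b_L\leq2^{-\lfloor L/2\rfloor}.
\label{eq:cubic}
\end{equation}
At $h=0.5$, the thresholds $E_0=0$, $4$, and $8$ select the sectors $(3,4)$, $(4,5)$, and $(5,6)$ of the cubic lattice. The volume law is therefore lost and then recovered along this sequence, although $j=1$ in all three sectors.

\section{Absorption Times and Mpemba-like Relaxation}\label{sec:times}

\subsection{Domain depth and the absorption time}

In this section we take $d\geq2$ and $n_+\leq d+1$. Up spins may flip back down, but only if at least half of their neighbors are down. If $n_-\geq2d$, the number of bonds between two up spins then has nonnegative drift. The drift can vanish, for example on a diagonal interface. Appendix~\ref{app:drift} adds a local correction that makes it strictly positive and derives the following three laws.

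First let $n_-=2d$, so that the bulk channel is closed. Suppose that the initial up spins form a nonempty frozen set. This includes every nonuniform fixed point of the zero-temperature operator $Q^{(d)}(d+1,d+1)$. Let $m\geq1$ be the number of down spins, and let the depth $R$ be the largest graph distance from a down spin to the up set. The time $T$ to reach the all-up state satisfies
\begin{equation}
\langle T\rangle\asymp R+\ln m,
\label{eq:depth}
\end{equation}
uniformly in $L$ and in the shapes of the domains.

In the same sectors, the time $\tau_{\rm F}$ to reach either uniform state from independent unbiased spins satisfies
\begin{equation}
\langle\tau_{\rm F}\rangle\asymp\ln L.
\label{eq:hot}
\end{equation}

Finally, let $n_-=2d+1$, so that the bulk channel is open. For every initial state with $m\geq1$ down spins,
\begin{equation}
H_m\leq\langle T\rangle\leq CH_m,
\label{eq:bulk}
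\end{equation}
where $H_m$ is the $m$th harmonic number. Up to a constant factor, this extends the identity $\langle T\rangle=H_m$, obtained in Ref.~\cite{CJZ} for $n_+=0$, to sectors with reverse flips.

\subsection{Reversal in every dimension}

For $L$ a multiple of 8, let preparation A consist of alternating slabs of width two, and let B contain one down slab of width $L/4$. Their up sets are frozen because $2d-1\geq d+1$, and their depths are $1$ and $L/8$. With the bulk channel closed, Eq.~\eqref{eq:depth} gives
\begin{equation}
\langle T_A\rangle\asymp\ln L,\qquad\langle T_B\rangle\asymp L.
\end{equation}
For $Q^{(2)}(3,4)$, this proves that the reversal seen numerically in Ref.~\cite{CJZ} holds for all large $L$, with a time ratio of order $L/\ln L$. With the bulk channel open, as in $Q^{(2)}(3,5)$, Eq.~\eqref{eq:bulk} shows that the ratio stays bounded.

The slow domain need not be macroscopic. With the bulk channel closed, a single down cube of side $\ell\leq L-2$ has $\langle T\rangle\asymp\ell$. If $\ell$ is a sufficiently large multiple of $\ln L$, this cube outlives, on average, both preparation A and the infinite-temperature state of Eq.~\eqref{eq:hot}. It does so with only $O(\ln^dL)$ misaligned spins, compared with about $L^d/2$.

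\section{Conclusion}\label{sec:conclusion}

A channel imbalance suppresses antifield ordering on every periodic hypercubic lattice, because each thin slab has an independent chance of resisting it. The suppression is exponential in the volume exactly when small up cubes are frozen or a single up neighbor suffices to flip a down spin. Otherwise, a frozen frame of lower dimension can force the antifield state. For frozen preparations in the sectors of Sec.~\ref{sec:times}, the depth and the number of the down spins fix the order of the mean absorption time.

Several questions remain open. We have not determined the exact growth of $-\ln b_L$ in the sectors without a volume law. For $Q^{(3)}(4,5)$, Eq.~\eqref{eq:cubic} places it between $L$ and $L^2$. Our bounds also do not give the prefactors in Eqs.~\eqref{eq:main} and \eqref{eq:depth}, and they do not give the order of absorption times for $n_+>d+1$ or $n_-<2d$.

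\section*{Data Availability}

No data were created or analyzed in this study.

\appendix

\section{Proof of the screening bounds}\label{app:screen}

Let $\omega_x$ consist of the initial spin and the two clocks at site $x$. These $N$ variables are independent. We discard the null event that two clocks ring together. Let $\bar\omega_x$ be obtained by reversing the spin and exchanging the clocks, an operation that preserves the law of $\omega_x$. Let $\mathcal A$ be the set of realizations $\omega$ that reach $\bs_-$, so that $\Pr(\mathcal A)=b_G$. We claim that for every screened set $W$,
\begin{equation}
\omega,\omega'\in\mathcal A
\ \Longrightarrow\
\omega'_x\neq\bar\omega_x\ \text{ for some }x\in W.
\label{eq:key}
\end{equation}

Suppose that $\omega'=\bar\omega$ on $W$, with no assumption outside $W$. Initially, no site of $W$ is down in both trajectories. Consider the first time that some $x\in W$ is down in both. By symmetry, we may assume that the ring at $x$ is a down ring for $\omega$ and an up ring for $\omega'$. In the trajectory of $\omega'$, site $x$ is down after an up ring. It was therefore already down and has fewer than $\theta_-$ up neighbors. In the trajectory of $\omega$, site $x$ must have just flipped, so it has at least $\theta_+$ down neighbors. At least $\theta_+-j=\theta_-$ of them lie in $W$, and these are up in the trajectory of $\omega'$, a contradiction. Thus no site of $W$ is ever down in both trajectories. Since $\bs_-$ is absorbing, they cannot both reach it, which proves Eq.~\eqref{eq:key}.

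Let $\mathcal A_W$ be the set of restrictions $\omega_W$ for which $\Pr(\mathcal A\mid\omega_W)>0$. By Eq.~\eqref{eq:key}, this set is disjoint from its image under the bar operation, so $\Pr(\mathcal A_W)\leq1/2$. Almost every $\omega\in\mathcal A$ has $\omega_W\in\mathcal A_W$. For disjoint sets $W$, these conditions are independent, which proves Eq.~\eqref{eq:packing}.

The complement of a $(j+1)$-neighbor bootstrap closure is either empty or screened. A set that meets every screened set is therefore $(j+1)$-contagious. By Eq.~\eqref{eq:key}, any element of $\mathcal A$ differs from any element of its image $\bar{\mathcal A}$ at no fewer than $s_G$ sites. Let $f(\omega)$ be the least number of sites at which $\omega$ differs from an element of $\mathcal A$. (Approximating $\mathcal A$ from inside by compact sets ensures measurability.) Changing one $\omega_x$ changes $f$ by at most one. The bounded-differences inequality~\cite{McDiarmid} then states that each of the events $f\geq\langle f\rangle+u$ and $f\leq\langle f\rangle-u$ has probability at most $e^{-2u^2/N}$ for $u>0$. We have $f=0$ on $\mathcal A$ and $f\geq s_G$ on $\bar{\mathcal A}$, so one of these sets lies in such an event with $u=s_G/2$. Both have probability $b_G$, which proves Eq.~\eqref{eq:contagious}.

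For random regular graphs, we use the pairing model, which produces a simple graph with probability bounded away from zero at fixed $z$~\cite{Bollobas}. Fix a set of $s\leq N/4$ sites and reveal the partners of its half-edges in at most $zs$ steps. Each step creates an internal bond with conditional probability at most $2s/N$. The probability that some set of size $s$ contains at least $3s/2$ bonds is thus at most
\begin{equation}
\binom Ns2^{zs}\left(\frac{2s}N\right)^{3s/2}\leq\left(C\sqrt{s/N}\right)^s.
\end{equation}
For small fixed $\epsilon>0$, the sum over $1\leq s\leq\epsilon N$ tends to zero. A 2-contagious set of size $s\leq\epsilon N/4$, together with the first $3s$ sites added to it, would contain at least $6s$ bonds on $4s$ sites. Hence $s_G>\epsilon N/4$ for all $j\geq1$, with probability tending to one.

\section{Weighted drift inequality and absorption times}\label{app:drift}

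Throughout this appendix, $G=\mathbb Z_L^d$, $d\geq2$, $n_+\leq d+1$, and $n_-\geq2d$.

\subsection{The drift inequality}

Assign weights $0<w_x\leq1$ to the sites, with $w_x/w_y\leq\rho$ for all neighbors $x,y$. Give the bond $xy$ the weight $(w_x+w_y)/2$. Slowly varying weights have also been used to localize the energy in majority dynamics~\cite{Ginosar,TamuzTessler}. Let $v_x$ be the number of down neighbors of $x$. We write $D_w$ for the total weight of down spins, and $\Psi_w$ for that of bonds with at least one down end. We write $I_w$ and $Y_w$ for the total weights of up spins with $v_x\geq1$ and with $v_x=d$, respectively. Our Lyapunov function is
\begin{equation}
F_w=(d+4)\Psi_w+Y_w .
\end{equation}
Every down spin contributes to $\Psi_w$, and every term of $F_w$ involves a nearby down spin, so
\begin{equation}
D_w\leq F_w\leq CD_w.
\label{eq:compare}
\end{equation}
We omit the subscript when $w\equiv1$.

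The down end of a mixed bond flips at rate one, while an up spin can flip only if $v_x\geq d$. Therefore
\begin{equation}
\Lg\Psi_w\leq\sum_{x\text{ up}}w_x\left[-\frac{v_x}\rho+\rho(2d-v_x)\mathbf1_{v_x\geq d}\right].
\label{eq:LPsi}
\end{equation}
A site counted in $Y_w$ ceases to be counted at rate at least $d$, through flips of its down neighbors. An up site with $v_x=d\pm1$ begins to be counted at rate at most $d+1$. A down site $y$ with exactly $d$ up neighbors begins to be counted at rate one, and we charge $w_y/d\leq\rho w_x/d$ to each of these neighbors $x$. Hence
\begin{multline}
\Lg Y_w\leq\sum_{x\text{ up}}w_x\Bigl[-d\,\mathbf1_{v_x=d}\\
+(d+1)\mathbf1_{|v_x-d|=1}+\frac{\rho v_x}d\Bigr].
\label{eq:LY}
\end{multline}

Multiply Eq.~\eqref{eq:LPsi} by $d+4$ and add Eq.~\eqref{eq:LY}. The coefficient of $w_x$ vanishes for $v_x=0$, since $d\geq2$. At $\rho=1$, it equals $1-d\leq-1$ for $v_x=d$. For all other $v_x\geq1$, it is at most $-(d+4)+(d+1)+2=-1$. By continuity, we can fix $\rho>1$, depending only on $d$, such that
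\begin{equation}
\Lg F\leq-I,\qquad\Lg F_w\leq-\tfrac12I_w.
\label{eq:drift}
\end{equation}

For a nonempty set $U$, we now choose $w_x=\rho^{-\dist(x,U)}$. Suppose that $U$ is entirely up. From a down site $y$, follow a shortest path to $U$, and let $x$ be the first up site on it. Then $v_x\geq1$ and $w_y=w_x\rho^{-\dist(x,y)}$. Summing over $y$ gives
\begin{equation}
D_w\leq\left(\frac{\rho+1}{\rho-1}\right)^dI_w
\qquad\text{if $U$ is up.}
\label{eq:poincare}
\end{equation}

\subsection{Deterministic preparations}

Let $n_-=2d$, and let $U$ be the frozen initial up set. Equations~\eqref{eq:compare}, \eqref{eq:drift}, and \eqref{eq:poincare} give $\Lg F_w\leq-cF_w$ at all times, so $\langle F_w(t)\rangle\leq Cme^{-ct}$. Every weight is at least $\rho^{-R}$, and Markov's inequality yields
\begin{equation}
\Pr(T>t)\leq Cm\rho^Re^{-ct}.
\end{equation}
Integrating the smaller of this bound and one gives $\langle T\rangle\leq C(R+\ln m)$, since $R\geq1$. Conversely, the up clock of each initially down site must ring, so $\langle T\rangle\geq H_m$. Appendix~C of Ref.~\cite{CJZ} shows that, for $\theta_-\geq1$, a site at distance $R$ from the initial up set has mean first-flip time at least $(1-2^{-R})R/(2ez)$. These bounds prove Eq.~\eqref{eq:depth}.

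For $n_-=2d+1$, every down spin flips at rate one, so $\Lg D\leq-D+I$. Then
\begin{equation}
\Lg(F+D)\leq-D\leq-c(F+D),
\end{equation}
and $\Pr(T>t)\leq Cme^{-ct}$ from any initial state. Together with $\langle T\rangle\geq H_m$, this proves Eq.~\eqref{eq:bulk}.

\subsection{Random initial states}

Let $n_-=2d$. A flip at $y$ changes $F_w$ by at most $Cw_y\leq C$. Every flippable site is counted in $I_w$ or has a neighbor that is. The squared changes of $F_w$, summed over allowed flips, are therefore at most $CI_w$. Using Eq.~\eqref{eq:drift} and $e^u\leq1+u+u^2$ for $|u|\leq1$, we find a constant $\kappa>0$ such that
\begin{equation}
\Lg e^{\kappa F_w}\leq-\frac\kappa4I_we^{\kappa F_w}.
\label{eq:exp}
\end{equation}

Take $U$ to be a cube of side $\ell\leq L$, and start from independent unbiased spins. The total weight outside $U$ is at most $C\ell^{d-1}$. Let $\Phi_w$ be the total weight of bonds with two up ends. Since $\Phi_w\geq(d/2)Y_w\geq Y_w$,
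\begin{equation}
\Phi_w\leq F_w(\bs_-)-F_w\leq(d+4)\Phi_w.
\end{equation}
When $U$ is entirely down, $\Phi_w\leq C\ell^{d-1}$. Initially, each of $\lfloor\ell^d/2\rfloor$ disjoint bonds in $U$ contributes one to $\Phi_w$ independently with probability $1/4$. By Eq.~\eqref{eq:exp}, $e^{\kappa[F_w-F_w(\bs_-)]}$ is a positive supermartingale, and its maximal inequality gives
\begin{equation}
\begin{aligned}
\Pr(U\text{ ever all down})
&\leq e^{C\ell^{d-1}}\left(\frac{3+e^{-\kappa}}4\right)^{\lfloor\ell^d/2\rfloor}\\
&\leq Ce^{-c\ell^d}.
\end{aligned}
\label{eq:cube}
\end{equation}
Setting $\ell=L$ gives $b_L\leq Ce^{-cN}$. In particular, this proves the volume law for $Q^{(2)}(3,4)$.

Before $U$ first becomes entirely down, it either contains a mixed bond, so that $I_w\geq1$, or satisfies Eq.~\eqref{eq:poincare}. In both cases $I_w\geq c\min(1,F_w)$. The function $X=e^{\kappa F_w}-1$ obeys $X\leq\min(1,\kappa F_w)e^{\kappa F_w}$, so Eq.~\eqref{eq:exp} gives $\Lg X\leq-cX$ up to that time. Moreover, $X\leq e^{C\ell^d}$ always, and $X\geq\kappa$ whenever $U$ contains a down spin. For $x\in U$, it follows that
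\begin{equation}
\Pr\bigl(\sigma_x(t)=-1\bigr)\leq Ce^{-c\ell^d}+\kappa^{-1}e^{C\ell^d-ct}.
\end{equation}
For large $L$, choose first $\ell^d$ and then $t$ of order $\ln N$ so that the right-hand side is at most $N^{-2}$. By translation invariance, the system is all up at time $t$ with probability at least $1-1/N$. In any nonuniform state $\Lg F\leq-1$, so the remaining mean freezing time is at most $\max F\leq CN$. Thus $\langle\tau_{\rm F}\rangle\leq C\ln N$.

Conversely, each site has no ring before time $\frac14\ln N$ with probability $N^{-1/2}$, independently of the others. With probability tending to one, such sites include spins of both signs. This completes the proof of Eq.~\eqref{eq:hot}.

\section{Volume law for \texorpdfstring{$n_-=2d$}{n-=2d} in three and more dimensions}\label{app:contact}

Let $d\geq3$ and $n_+<n_-=2d$. Define a process $\eta$ with the same initial state and clocks, in which every down ring sets its site down. This is the threshold contact process with unit rates, and its up set is contained in that of the $\delta$-Ising model. Deleting bonds or holding sites down can only reduce its up set further. Its survival on the infinite lattice is known~\cite{CoxDurrett,Liggett1994}. We need the finite-volume estimate
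\begin{equation}
\Pr(\eta\text{ is all down at time }t)\leq(t+2)e^{-cN}
\label{eq:survive}
\end{equation}
for large $L$ and all integers $t\geq0$. Its proof combines three established methods, namely projection to one dimension~\cite{HolleyLiggett,CoxDurrett}, restarting from occupied cubes~\cite{BezuidenhoutGrimmett}, and a contour estimate~\cite{Durrett1984}.

We use the ordinary contact process on $\mathbb Z$, with unit death rate and birth rate 2 per occupied neighbor. It is supercritical, since the critical rate is at most $1.942$~\cite{Liggett1995}, and it has the following properties~\cite[Chap.~VI]{Liggett1985}. Its survival probability from $[-r,r]$ tends to one as $r\to\infty$, and it survives only if the process from one of these sites does. When the process from a single site survives, its edges have asymptotic velocities $\pm\nu$ with $\nu>0$. Between the edges, it agrees with the process started from the full line. The latter dominates, at all times, a translation-invariant measure that almost surely has infinitely many particles.

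\subsection{Transport of seeds}

We first work on $\mathbb Z^3$. A \emph{seed} is an all-up translate of $[-r,r]^3$. Put $a=13/\nu$. We show that for every $\epsilon>0$ there is an $r$ such that the following holds for all large $K$, all real $|s|\leq4K$, and all $\bm e\in\{\pm1\}^3$. Start $\eta$ from a seed centered at the origin, and hold all sites outside $[-40aK,40aK]^3$ down. Then, with probability at least $1-\epsilon$, a seed is centered within distance $K/3$ of $s\bm e$ at time $aK+1$.

By reflection, we may take $\bm e=(1,1,1)$. The level of a site $x$ is $x_1+x_2+x_3$. In the unrestricted process, we tag at most one up site per level, beginning with $(k,0,0)$ for $|k|\leq r$. A tag is removed when its down clock rings. For an untagged level, call the tags on the adjacent levels its parents, and call their neighbors on this level its candidates. One parent gives three candidates. Two parents share at most two neighbors and give at least four. When the up clock of a candidate rings, that site is up afterward. We tag it with probability equal to twice the number of parents divided by the number of candidates. The tagged levels then form exactly the contact process described above. Given their entire history, each new tag is uniform among its candidates.

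Fix $r$ so that this contact process survives with probability at least $1-\epsilon/4$. For any fixed $M$ and all large $K$, the properties above imply that at least $M$ levels within $\sqrt K$ of $3s$ are tagged at time $t=aK$, with probability at least $1-\epsilon/2$.

We next control the positions of the tags. Give the initial tags generation zero, and give each new tag a generation one larger than the largest among its parents. Generations depend only on the history of the levels. A tag of generation $g$ requires a chain of $g$ successive births on adjacent levels, and births on each level occur at rate at most four. The probability of such a chain by time $t$ is at most $(2r+1)(8t)^g/g!$, which tends to zero for $g=\lceil30t\rceil$. With probability tending to one, all generations are thus at most $30t$. All tags then lie within distance $r+30t$ of the origin and are also up in the restricted process.

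Let $Z(x)$ be the projection of $x$ perpendicular to $\bm e$. For a new tag $u$ with parents $x$ and $y$, where $y=x$ if there is only one,
\begin{equation}
\bigl\langle|Z(u)|^2\bigr\rangle\leq\tfrac12\left(|Z(x)|^2+|Z(y)|^2\right)+4,
\label{eq:transverse}
\end{equation}
with the average taken over candidates. If no candidate is shared between two parents, this follows because the three steps from a parent have projections summing to zero. Otherwise, the candidates are symmetric about $(x+y)/2$ and lie within distance two of it, and Eq.~\eqref{eq:transverse} follows by convexity. By induction, a tag of generation $g$ has $\langle|Z|^2\rangle\leq r^2+4g$, given the history of the levels. Choose $M$ of the tagged levels near $3s$ using only this history. By Markov's inequality, their tags all have $|Z|\leq K^{3/4}$ with probability tending to one, and hence lie within $K/3$ of $s\bm e$.

Among these tags, $\lfloor M/(6r+1)\rfloor$ have levels differing pairwise by more than $6r$, so the translates of $[-r,r]^3$ centered on them are disjoint. In the next unit of time, each such tag fills its cube independently, with a positive probability depending only on $r$. Choosing $M$ large and then $K$ large proves the claim.

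Any vector with components at most $4K$ in magnitude is a combination of $(-1,1,1)$, $(1,-1,1)$, and $(1,1,-1)$ with coefficients at most $4K$ in magnitude. Three applications of the claim therefore move a seed by any such vector, up to an error $K$, in time $\tau=3(aK+1)$ and with probability at least $1-3\epsilon$. Only clocks within distance $C_0K$ are used, where $C_0$ is independent of $\epsilon$.

\subsection{Survival for an exponential time}

A Hamiltonian path through the last $d-2$ coordinates embeds an $L\times L\times L^{d-2}$ box in $\mathbb Z_L^d$. In this box, choose disjoint cubic blocks of side $2K+1$, numbered $1,\ldots,n_{\rm b}$, such that consecutive blocks share a face and all lie farther than $C_0K$ from the boundary. For fixed $K$ and large $L$, a snaking arrangement makes $n_{\rm b}$ proportional to $N$.

Consider cells $(i,k)$ with $1\leq i\leq n_{\rm b}$, $k\geq-1$, and $i+k$ even. For $k\geq0$, if block $i$ contains a seed center at time $k\tau$, run the process from the first such seed, restricted to distance $C_0K$. The cell \emph{fails} if this process leaves one of the existing blocks $i\pm1$ without a seed center at time $(k+1)\tau$. A cell $(i,-1)$ fails if one of these blocks contains no seed initially. For large $K$, each cell fails with probability at most $6\epsilon$, given the past. Failures in the same row are conditionally independent when their blocks are separated by a fixed multiple of $K$. Thus $p$ specified cells all fail with probability at most $(6\epsilon)^{p/\Delta}$, with $\Delta$ independent of $\epsilon$.

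Call the cells of row $-1$ wet, and call $(i,k+1)$ wet if one of $(i\pm1,k)$ is wet and does not fail. A wet cell with $k\geq0$ has a seed, so extinction by time $k\tau$ leaves row $k$ without wet cells. Tile the strip $1\leq i\leq n_{\rm b}$ with diamonds centered on the cells. The upper boundary of the wet region then contains a path of $\ell\geq n_{\rm b}-1$ distinct diamond edges from the left side to the right side. At least half of its edges point rightward. Each of these has a wet cell below and a cell that is not wet above, so the lower cell fails. A cell accounts for at most two such edges, and the path therefore specifies at least $\ell/4$ failures. There are at most $k+2$ starting points, so the extinction probability is at most
\begin{equation}
(k+2)\sum_{\ell\geq n_{\rm b}-1}4^\ell(6\epsilon)^{\ell/(4\Delta)}\leq(k+2)e^{-n_{\rm b}}
\end{equation}
for small fixed $\epsilon$. Since $\tau\geq1$, this proves Eq.~\eqref{eq:survive}.

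\subsection{Formation of a frozen slab}

We return to the $\delta$-Ising model. An up slab of thickness two is frozen, because $n_+\leq2d-1$. In any state other than $\bs_-$, choose such a slab containing an up spin. Order its $S=2L^{d-1}$ sites, starting from this spin, so that each later site is adjacent to an earlier one. The slab is all up after one unit of time if none of its down clocks rings and its up clocks ring along this sequence in order. This has probability at least
\begin{equation}
q=\frac{e^{-S-1}}{S!}=\exp\left[-O(L^{d-1}\ln L)\right].
\end{equation}
A trajectory that reaches $\bs_-$ must either do so by an integer time $t$ or miss $t$ successive opportunities to form a frozen slab. Equation~\eqref{eq:survive} therefore gives
\begin{equation}
b_L\leq(t+2)e^{-cN}+(1-q)^t.
\end{equation}
Taking $t=\lceil N/q\rceil=e^{o(N)}$ yields $b_L\leq e^{-cN+o(N)}+e^{-N}$. This completes the proof of Eq.~\eqref{eq:main}.

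\begin{thebibliography}{99}
\bibitem{CJZ} D. Cao, W. Jiang, and Y. Zhang, Kinetic sectors and nonequilibrium dynamics in the $\delta$-Ising model, arXiv:2610.36829 (2026).
\bibitem{BramsonGriffeath} M. Bramson and D. Griffeath, On the Williams--Bjerknes tumour growth model I, Ann. Probab. \textbf{9}, 173 (1981).
\bibitem{Mukhopadhyay} A. Mukhopadhyay, R. R. Mazumdar, and R. Roy, Voter and majority dynamics with biased and stubborn agents, arXiv:2003.02885 (2020).
\bibitem{DurrettSteif} R. Durrett and J. E. Steif, Fixation results for threshold voter systems, Ann. Probab. \textbf{21}, 232 (1993).
\bibitem{CoxDurrett} J. T. Cox and R. Durrett, Nonlinear voter models, in \emph{Random Walks, Brownian Motion, and Interacting Particle Systems} (Birkh\"auser, Boston, 1991), p.~189.
\bibitem{Liggett1994} T. M. Liggett, Coexistence in threshold voter models, Ann. Probab. \textbf{22}, 764 (1994).
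\bibitem{MountfordSchonmann} T. Mountford and R. H. Schonmann, The survival of large dimensional threshold contact processes, arXiv:0908.4146 (2009).
\bibitem{Liggett1985} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, New York, 1985).
\bibitem{Chalupa} J. Chalupa, P. L. Leath, and G. R. Reich, Bootstrap percolation on a Bethe lattice, J. Phys. C \textbf{12}, L31 (1979).
\bibitem{CojaOghlan} A. Coja-Oghlan, U. Feige, M. Krivelevich, and D. Reichman, Contagious sets in expanders, arXiv:1306.2465 (2013).
\bibitem{Guggiola} A. Guggiola and G. Semerjian, Minimal contagious sets in random regular graphs, arXiv:1407.7361 (2014).
\bibitem{McDiarmid} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics} (Cambridge University Press, Cambridge, 1989), p.~148.
\bibitem{Bollobas} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, Eur. J. Combin. \textbf{1}, 311 (1980).
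\bibitem{Ginosar} Y. Ginosar and R. Holzman, The majority action on infinite graphs: Strings and puppets, Discrete Math. \textbf{218}, 59 (2000).
\bibitem{TamuzTessler} O. Tamuz and R. J. Tessler, Majority dynamics and the retention of information, Isr. J. Math. \textbf{206}, 483 (2015).
\bibitem{HolleyLiggett} R. Holley and T. M. Liggett, The survival of contact processes, Ann. Probab. \textbf{6}, 198 (1978).
\bibitem{BezuidenhoutGrimmett} C. Bezuidenhout and G. Grimmett, The critical contact process dies out, Ann. Probab. \textbf{18}, 1462 (1990).
\bibitem{Durrett1984} R. Durrett, Oriented percolation in two dimensions, Ann. Probab. \textbf{12}, 999 (1984).
\bibitem{Liggett1995} T. M. Liggett, Improved upper bounds for the contact process critical value, Ann. Probab. \textbf{23}, 697 (1995).
\end{thebibliography}

\end{document}
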